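\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cX}{\check{\mathbb X}^\circ}
\newcommand{\Dac}{D_{\mathrm{ac}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{slope}

\begin{document}

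\title[Newton-Okounkov bodies beyond the cluster complex]{Newton-Okounkov bodies and mirror symmetry for Grassmannians beyond the cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch and Williams showed that the Newton-Okounkov body of the Grassmannian $Gr_{n-k}(\C^n)$, taken with respect to a lexicographic order on the coordinates of an $\mathcal X$-cluster chart, is a rational polytope cut out by the tropicalised mirror superpotential. We remove the hypothesis on the order. To any total order on the character lattice of the chart we associate an expansion of the superpotential as a formal Laurent series. Our first main result is that the Newton-Okounkov body is the intersection of the convex set cut out by this series with a cone which does not depend on the divisor. This holds for a general class of compactified cluster varieties. Our second main result gives the exact range in which the two original conclusions survive. The superpotential alone cuts out the body for every order if and only if $(k-2)(n-k-2)\le 4$, and the body is a polytope for every order if and only if $(k-2)(n-k-2)\le 3$.
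\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\X=Gr_{n-k}(\C^n)$ with $2\le k\le n-2$, and let $\Dac=D_1+\dots+D_n$ be the anticanonical divisor whose complement $\X^\circ$ is the open positroid variety. For $D=r_1D_1+\dots+r_nD_n$ we write $L_D=H^0(\X,\mathcal O(D))\subset\C(\X)$. An $\mathcal X$-cluster seed $G$ provides a torus in $\X^\circ$, with coordinates $x_\mu$ for $\mu\in\mathcal P_G$ and with character lattice $M=\Z^{\mathcal P_G}$.

By an \emph{order} we mean any total order $\prec$ on $M$ which is compatible with addition. Taking the least exponent of a Laurent polynomial defines a valuation $\val_\prec:\C(\X)\setminus\{0\}\to M$, and hence a Newton-Okounkov body
\[
\Delta_\prec(D)=\overline{\operatorname{ConvexHull}\Big(\bigcup_{j\ge1}\tfrac1j\val_\prec(L_{jD})\Big)}\subset M_\R .
\]
Here $\val_\prec(L)$ stands for $\val_\prec(L\setminus\{0\})$.

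On the mirror side there is an open positroid variety $\cX$ in the dual Grassmannian, carrying the Marsh-Rietsch superpotential $W=\sum_i q^{\delta_{i,n-k}}W_i$ \cite{MR}. The seed $G$ gives $\mathcal A$-cluster coordinates $z_\mu$ on $\cX$, in which each $W_i$ is a Laurent polynomial with exponents in the dual lattice $M^\vee$. The main theorem of Rietsch and Williams \cite[Theorem 1.1]{RW} concerns lexicographic orders in the variables $x_\mu$. It says that for these orders and ample $D$, the body $\Delta_\prec(D)$ is the rational polytope
\[
\Gamma_G(D)=\{m\in M_\R\mid \Trop(W_i)(m)+r_i\ge0\text{ for all }i\}.
\]
The purpose of this paper is to determine $\Delta_\prec(D)$ for every order.

\subsection{}
An order can be regarded as an infinitesimally generic point of $M^\vee_\R$, since it selects a side of every rational hyperplane. The space $M_\R^\vee$ carries the scattering diagram of $\cX$ constructed by Gross, Hacking, Keel and Kontsevich \cite{GHKK}. The orders of \cite{RW} lie in its positive chamber, and changing the seed accounts for the orders in the other chambers of the cluster complex. Outside finite cluster type there are further orders, which are separated from every cluster chamber by infinitely many walls.

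A regular function $f$ on $\cX$ can still be transported across these walls to $\prec$. The result is a formal Laurent series $f_\prec$, and we set
\[
\Gamma_\prec(D)=\{m\in M_\R\mid \Trop(W_{i,\prec})(m)+r_i\ge0\text{ for all }i\}.
\]
We need one more ingredient. Let $\theta_\xi$, for $\xi\in M^\vee$, be the theta functions on $\cX$. If $\xi$ and $\prec$ lie in the same cluster chamber then $\theta_{\xi,\prec}$ is the monomial $z^\xi$. In general it can have further terms, however close $\xi$ is to $\prec$. These terms cut out a convex cone
\[
C_\prec=\{m\in M_\R\mid \Trop(z^{-\xi}\theta_{\xi,\prec})(m)\ge0\text{ for all }\xi\in M^\vee\text{ sufficiently near }{\prec}\}.
\]
Precise definitions are in Section~\ref{s:order}. Our first main result is as follows.

\begin{theorem}\label{t:main}
Let $G$ be any seed for $\X^\circ$, let $\prec$ be any order on $M$, and let $D=\sum r_iD_i$ be ample. Then
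\[
\val_\prec(L_D)=\Gamma_\prec(D)\cap C_\prec\cap M
\qquad\text{and}\qquad
\Delta_\prec(D)=\Gamma_\prec(D)\cap\overline{C_\prec}.
\]
\end{theorem}

For the orders of \cite{RW} we have $W_{i,\prec}=W_i$ and $C_\prec=M_\R$, so the formula specialises to theirs. We prove Theorem~\ref{t:main} for all compactified cluster varieties satisfying the hypotheses of Section~\ref{s:setting}, see Theorem~\ref{t:general}. The key step is Proposition~\ref{p:monomial}. It uses the invariance of the volume form to show that tropicalising the series $f_\prec$ gives a valuation which is monomial in the original cluster coordinates. This provides a substitute for tropicalised mutation when no finite sequence of mutations reaches $\prec$.

\subsection{}
It is natural to ask whether the cone is really needed, and whether the infinitely many inequalities always reduce to finitely many. Our second main result answers both questions for every Grassmannian. We say that $\prec$ \emph{refines} a weight $w\in M_\R^\vee$ if $\pair wm>0$ implies $m\succ0$.

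\begin{theorem}\label{t:sharp}
Let $\kappa=(k-2)(n-k-2)$. Fix a seed $G$ and an ample divisor $D=\sum r_iD_i$.
\begin{enumerate}
\item We have $\Delta_\prec(D)=\Gamma_\prec(D)$ for every order if and only if $\kappa\le4$. If $\kappa\ge5$, there is a nonempty open set of weights $w$ such that equality fails for every order refining $w$.
\item The body $\Delta_\prec(D)$ is a polytope for every order if and only if $\kappa\le3$.
\end{enumerate}
\end{theorem}

Thus for $Gr_3(\C^9)$ and $Gr_4(\C^8)$ the superpotential always cuts out the Newton-Okounkov body, but some of these bodies are not polytopes. We also show that if $\prec$ is given by a weight with rationally independent coordinates, then the lattice points of $\Delta_\prec(D)$ are exactly the valuations of sections (Corollary~\ref{c:lattice}).

\subsection{}
The theorem of \cite{RW} has previously been extended by changing the variety. Grassmannian Schubert varieties are treated in \cite{RW2}, and cluster Newton-Okounkov polytopes of Schubert and partial flag varieties in \cite{FO,CKKP}. Bossinger, Cheung, Magee and N\'ajera Ch\'avez \cite{BCMN} treat minimal models of cluster varieties in general; see also \cite{SW}. The cluster valuations in these works are attached to seeds, and so correspond to orders in a cluster chamber. We take this case as an input. Our proof also depends essentially on the valuative independence and theta reciprocity theorems of Cheung, Magee, Mandel and Muller \cite{CMMM}.

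The variation of Newton-Okounkov bodies with a quasi-monomial valuation was studied for $\mathbb P^2$ in \cite{CFKLRS}. Li \cite{Li} forms Okounkov bodies from gradients of tropical theta functions at generic points of the skeleton of a Calabi-Yau degeneration. Expansions at irrational points are used by Fei \cite[\S A.3]{Fei2} in the context of Laurent phenomenon algebras. Non-polyhedral Newton-Okounkov bodies of other varieties can be found in \cite{KLM}.

\section{Notation for seeds and theta functions}

\subsection{The setting}\label{s:setting}
Let $G$ be a seed with vertex set $\mathcal P_G$ and skew-symmetric exchange matrix $(b_{\mu\lambda})$, with mutations as in \cite[\S\S5--6]{RW}. Let $M=\Z^{\mathcal P_G}$ have basis $e_\mu$, and let $e_\mu^*$ be the dual basis of $M^\vee$. We write $x^m$ for monomials in the $\mathcal X$-coordinates and $z^v$ for monomials in the $\mathcal A$-coordinates. For mutable $\lambda$ put $b_\lambda=\sum_\mu b_{\mu\lambda}e_\mu^*$. Let $M^+$ be the monoid generated by the $e_\lambda$ with $\lambda$ mutable. For $d\in M^+$ put $b(d)=\sum d_\lambda b_\lambda$ and $|d|=\sum d_\lambda$. Skew-symmetry gives $\pair{b(d)}d=0$.

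For a Laurent polynomial or series $f=\sum c_\eta z^\eta$ and $m\in M_\R$ we set
\[
\Trop(f)(m)=\inf\{\pair\eta m\mid c_\eta\ne0\},
\]
which may be $-\infty$. We use the same notation for Laurent polynomials in $x$. We make three assumptions, of which the first two are the following.
\begin{enumerate}
\item[(H1)] The vectors $b_\lambda$ form part of a basis of $M^\vee$.
\item[(H2)] The mutable part of the quiver has a maximal green sequence.
\end{enumerate}
By \cite[Theorem 0.3, Proposition 0.14]{GHKK}, the ring $\mathcal O_{\mathcal A}$ of regular functions on the $\mathcal A$-cluster variety then has a basis of theta functions $\theta_v$, $v\in M^\vee$. Frozen variables are inverted here. Likewise the regular functions on the $\mathcal X$-cluster variety have a basis of theta functions $\vartheta_u$, $u\in M$, where $\vartheta_u$ is $x^u$ times a polynomial in the mutable $x_\lambda$ with constant term $1$.
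\begin{enumerate}
\item[(H3)] We are given a normal projective variety $\X$ with function field $\C(x_\mu\mid\mu\in\mathcal P_G)$, prime divisors $D_1,\dots,D_n$ on $\X$, and theta functions $W_1,\dots,W_n\in\mathcal O_{\mathcal A}$. For every $D=\sum r_iD_i$, the $\vartheta_u$ with $u\in\Gamma_G(D)\cap M$ form a basis of $L_D$.
\end{enumerate}

The Grassmannian satisfies these assumptions. For (H1) see \cite[\S7]{RW}, and for (H2) see \cite[\S11]{MS}. Each $W_i$ is a cluster variable divided by a frozen variable, hence a theta function, and the rest of (H3) is shown in \cite[\S16.2, \S19]{RW}. More generally, given (H1) and (H2), assumption (H3) holds for any projective compactification of the $\mathcal X$-cluster variety whose volume form has a pole along each boundary divisor \cite[Corollary 1.2]{CMMM}.

\subsection{The scattering diagram}
Let $R$ be the ring of formal series in $z$ whose support lies in finitely many translates of $b(M^+)$. It is an integral domain. We recall the following facts from \cite[\S\S1--4, Proposition 6.4]{GHKK}.

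\begin{enumerate}
\item[(S1)] There is a consistent scattering diagram in $M_\R^\vee$ with incoming walls $(e_\lambda^\perp,1+z^{b_\lambda})$. Each wall lies in a hyperplane $d^\perp$ with $0\ne d\in M^+$. Crossing it acts on $R$ by $z^v\mapsto z^vg^{\pm\pair vd}$, where $g$ is a power series in $z^{b(d)}$ with constant term $1$. For general $\omega\in M^\vee_\R$ we write $f\mapsto f_\omega$ for the path-ordered product from the \emph{positive chamber}, where $\pair\cdot{e_\lambda}\ge0$ for all mutable $\lambda$, to $\omega$.

\item[(S2)] The structure constants of the $\theta_v$ are nonnegative. For general $\omega$ we have $\theta_{v,\omega}=z^v\sum_{d\in M^+}c_dz^{b(d)}$ with $c_0=1$ and $c_d\ge0$. Each seed has a \emph{cluster chamber}, and $\theta_{v,\omega}=z^v$ if $v$ and $\omega$ lie in the same cluster chamber. By (H2), the negative of the positive chamber is a cluster chamber.

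\item[(S3)] For $f\in\mathcal O_{\mathcal A}$, the coefficient of $\theta_v$ in $f$ is the coefficient of $z^v$ in $f_\omega$, for general $\omega$ sufficiently close to $v$.

\item[(S4)] Let $G'$ be another seed, with its data denoted by primes. There is an integral piecewise linear bijection $T:M^\vee_\R\to (M')^\vee_\R$ taking the cluster chamber of $G'$ to the positive chamber, such that $\theta'_{T(v)}=\theta_v$ in $\mathcal O_{\mathcal A}$. The expansion of $f\in\mathcal O_{\mathcal A}$ at $T(\omega)$ is obtained from $f_\omega$ by applying to the exponents the linear map which agrees with $T$ near $\omega$.
\end{enumerate}

\subsection{Valuative independence and reciprocity}
The $\vartheta_u$ come from the scattering diagram in $M_\R$ with incoming walls $(b_\lambda^\perp,1+x_\lambda)$. The two diagrams are chiral dual in the terminology of \cite{CMMM}, so the following applies.

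\begin{theorem}[{\cite[Theorem 1.1]{CMMM}}]\label{t:CMMM}
Let $v\in M^\vee$.
\begin{enumerate}
\item For a finite sum, $\Trop(\sum c_u\vartheta_u)(v)=\min_{c_u\ne0}\Trop(\vartheta_u)(v)$.
\item For $u\in M$ we have $\Trop(\vartheta_u)(v)=\Trop(\theta_v)(u)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:h}
There is a continuous function $h:M_\R^\vee\times M_\R\to\R$, positively homogeneous in each variable, such that $h(v,\cdot)=\Trop(\theta_v)$ for $v\in M^\vee$ and $h(\cdot,u)=\Trop(\vartheta_u)$ for $u\in M$.
\end{lemma}

\begin{proof}
For rational $u$ choose $l>0$ with $lu\in M$, and let $P(u)=\frac1l\Newt(\vartheta_{lu})$ be the rescaled Newton polytope. By reciprocity,
\begin{equation}\label{e:support}
\min_{P(u)}\pair v\cdot=\Trop(\theta_v)(u)\qquad\text{for all }v\in M^\vee.
\end{equation}
If the support functions of a sequence of compact convex sets converge at every lattice point, then the sets are uniformly bounded and converge in the Hausdorff metric. The right hand side of \eqref{e:support} is continuous in $u$. Hence \eqref{e:support} determines a compact convex set $P(u)$ for every real $u$, which depends continuously on $u$. Put $h(w,u)=\min_{P(u)}\pair w\cdot$.
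\end{proof}

\section{The superpotential at an arbitrary order}\label{s:order}

Fix an order $\prec$ on $M$.

\begin{definition}
A \emph{neighbourhood of $\prec$} is a set of the form
\[
\{\omega\in M^\vee_\R\mid\pair\omega{m_1}>0,\dots,\pair\omega{m_l}>0\},\qquad m_1,\dots,m_l\succ0 .
\]
A statement holds \emph{near $\prec$} if it holds on some neighbourhood of $\prec$.
\end{definition}

No nontrivial nonnegative combination of the $m_j$ vanishes, so each neighbourhood is a nonempty open convex cone. Finite intersections of neighbourhoods are neighbourhoods, and any finite set of rational hyperplanes is avoided by some neighbourhood.

\begin{definition}[Expansion at $\prec$]
Let $U_l$ be the neighbourhood on which $\pair\omega d$ has the sign that $\prec$ gives to $d$, for all $d\in M^+$ with $0<|d|\le l$. Modulo the monomials $z^{b(d)}$ with $|d|>l$, the automorphism $f\mapsto f_\omega$ is the same for all general $\omega\in U_l$. Letting $l\to\infty$ we obtain an automorphism $f\mapsto f_\prec$ of $R$.
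\end{definition}

Thus each coefficient of $f_\prec$ agrees with that of $f_\omega$ for general $\omega$ near $\prec$. In particular $\theta_{v,\prec}$ has nonnegative coefficients and contains $z^v$. A general segment from the positive chamber to $U_l$ meets $d^\perp$, for $0<|d|\le l$, only if $d\prec0$. Therefore
\begin{equation}\label{e:negative}
(z^v)_\prec=z^v\Big(1+\sum_{d\in M^+,\ d\prec0}c_dz^{b(d)}\Big)
\end{equation}
for some coefficients $c_d$ depending on $v$.

\begin{definition}
For $D=\sum r_iD_i$ we define
\begin{align*}
\Gamma_\prec(D)&=\{m\in M_\R\mid\Trop(W_{i,\prec})(m)+r_i\ge0\text{ for all }i\},\\
C_\prec&=\{m\in M_\R\mid\Trop(\theta_{\xi,\prec})(m)=\pair\xi m\text{ for all }\xi\in M^\vee\text{ near }{\prec}\}.
\end{align*}
In the second line the neighbourhood may depend on $m$.
\end{definition}

The set $\Gamma_\prec(D)$ is closed and convex. Since $z^\xi$ occurs in $\theta_{\xi,\prec}$, the condition defining $C_\prec$ says that $\pair{\eta-\xi}m\ge0$ for all exponents $\eta$ of $\theta_{\xi,\prec}$. So $C_\prec$ is a convex cone.

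\begin{remark}\label{r:positive}
Suppose $e_\lambda\succ0$ for all mutable $\lambda$, as is the case in \cite{RW}. Then $f_\prec=f$ by \eqref{e:negative}, and $\theta_\xi=z^\xi$ for $\xi$ near $\prec$. Hence $\Gamma_\prec(D)=\Gamma_G(D)$ and $C_\prec=M_\R$.
\end{remark}

\begin{example}
The rectangles seed of $Gr_2(\C^4)$ has coordinates $z_1,z_2,z_{11},z_{22}$, indexed by partitions, and only $z_1$ is mutable. With $y=z_{22}/(z_2z_{11})$ we have
\[
W=z_1+\frac{z_2+z_{11}}{z_1}(1+y)+q\frac{z_1}{z_{22}}.
\]
If $e_1\prec0$ we cross one wall, which replaces $z_1$ by $z_1(1+y)$, and
\[
W_\prec=z_1(1+y)+\frac{z_2+z_{11}}{z_1}+q\frac{z_1}{z_{22}}(1+y).
\]
\end{example}

\begin{remark}[Change of seed]\label{r:seed}
The map $T$ of (S4) agrees near $\prec$ with a lattice isomorphism. Its inverse transpose $M\to M'$ takes $\prec$ to an order $\prec'$. By (S4) these isomorphisms identify $f_\prec$ with $f_{\prec'}$ for all $f\in\mathcal O_{\mathcal A}$. Hence they identify $\Gamma_\prec(D)$ with $\Gamma_{\prec'}(D)$, and $C_\prec$ with $C_{\prec'}$. Theorem~\ref{t:general} will show that they also identify the Newton-Okounkov bodies. If $\prec$ refines $w$, then $w$ lies in the closure of every neighbourhood of $\prec$, so $\prec'$ refines $T(w)$.
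\end{remark}

\section{The proof that $\Delta_\prec=\Gamma_\prec\cap\overline{C_\prec}$}

In this section we assume only (H1)--(H3).

\subsection{Valuations of theta functions}

\begin{lemma}\label{l:leading}
Let $u,m\in M$. Then $\val_\prec(\vartheta_u)=m$ if and only if $\Trop(\theta_\xi)(u)=\pair\xi m$ for all $\xi\in M^\vee$ near $\prec$. The valuations of the $\vartheta_u$ are pairwise distinct, and
\[
\val_\prec(L_D)=\{\val_\prec(\vartheta_u)\mid u\in\Gamma_G(D)\cap M\}.
\]
\end{lemma}

\begin{proof}
For $\xi$ near $\prec$, the least exponent of $\vartheta_u$ is the unique exponent minimising $\xi$. The first claim follows by reciprocity. Suppose $u\ne u'$ and that $\vartheta_u$ and $\vartheta_{u'}$ both have valuation $m$. A linear combination $f$ in which $x^m$ cancels has $\Trop(f)(\xi)>\pair\xi m$ for $\xi$ near $\prec$, contradicting Theorem~\ref{t:CMMM}(1). The last claim now follows from (H3).
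\end{proof}

\begin{lemma}\label{l:inclusion}
Let $m=\val_\prec(\vartheta_u)$. Then $\Trop(\theta_{v,\prec})(m)\ge\Trop(\theta_v)(u)$ for every $v\in M^\vee$. Moreover $m\in C_\prec$.
\end{lemma}

\begin{proof}
Suppose $z^\eta$ occurs in $\theta_{v,\prec}$. Choose a neighbourhood $U$ of $\prec$ such that $z^\eta$ occurs in $\theta_{v,\omega}$ for general $\omega\in U$, and such that $\Trop(\theta_\xi)(u)=\pair\xi m$ for $\xi\in U\cap M^\vee$. As $U$ is an open cone, it contains a lattice point $\xi$ with $\xi+\eta\in U$. For general $\omega$ close to $\xi+\eta$, positivity shows that $z^{\xi+\eta}$ occurs in $\theta_{\xi,\omega}\theta_{v,\omega}$. By (S3), $\theta_{\xi+\eta}$ occurs in $\theta_\xi\theta_v$. Using positivity again,
\[
\pair{\xi+\eta}m=\Trop(\theta_{\xi+\eta})(u)\ge\Trop(\theta_\xi\theta_v)(u)=\pair\xi m+\Trop(\theta_v)(u).
\]
So $\pair\eta m\ge\Trop(\theta_v)(u)$, which proves the inequality. For $v$ near $\prec$ it reads $\Trop(\theta_{v,\prec})(m)\ge\pair vm$, and hence $m\in C_\prec$.
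\end{proof}

\subsection{Tropicalised mutation across infinitely many walls}
We must now produce a section from a solution of the inequalities. We first show that the superpotential controls all the series $f_\prec$.

\begin{lemma}\label{l:finite}
If $m\in\Gamma_\prec(D)$, then $\Trop(f_\prec)(m)>-\infty$ for all $f\in\mathcal O_{\mathcal A}$.
\end{lemma}

\begin{proof}
The functions $f$ with $\Trop(f_\prec)(m)>-\infty$ form a subalgebra $S$, which contains $W=\sum W_i$. If $f\in S$ is a nonnegative combination of theta functions, then by positivity each theta function occurring in $f$ lies in $S$.

Since $L_0=\C$, (H3) shows that $\Trop(W)(u)\ge0$ only for $u=0$. This property is preserved by tropicalised mutation, so the exponents of $W$ positively span in every cluster. Let $v$ be a lattice point in the interior of a cluster chamber, and let $\omega$ be general in that chamber. By (S4) the exponents of $W_\omega$ positively span $M_\R^\vee$. Hence $z^{lv}$ occurs in $W_\omega^j$ for some $l>0$ and some $j$. By (S3), $\theta_{lv}$ occurs in $W^j$, and so lies in $S$. We have $\theta_{lv}=\theta_v^l$ by (S2). As $\theta_{v,\prec}$ has nonnegative coefficients, it follows that $\theta_v\in S$.

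Every element of $M^\vee$ is a sum $v+v'$ of interior lattice points of the positive chamber and of its negative. By (S2) and (S3), $\theta_{v+v'}$ occurs in $\theta_v\theta_{v'}\in S$. Thus $S$ contains all the theta functions.
\end{proof}

\begin{definition}
Put $Z_\mu=(z_\mu)_\prec$. For $m\in\Gamma_\prec(D)$ we define
\[
\Psi_\prec(m)=\big(\Trop(Z_\mu)(m)\big)_{\mu\in\mathcal P_G}\in M_\R .
\]
\end{definition}

The map $\Psi_\prec$ does not depend on $D$. It is positively homogeneous and takes lattice points to lattice points. The next proposition is a version for formal series of the familiar fact that the volume form of a torus has poles only along toric divisors, compare \cite[\S1]{GHK}.

\begin{proposition}\label{p:monomial}
Let $m\in\Gamma_\prec(D)$ be rational, and let $\bar Z_\mu$ be the sum of the terms of $Z_\mu$ on which $\pair\cdot m$ is minimal. Then the $\bar Z_\mu$ are algebraically independent over $\C$, and
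\[
\Trop(f_\prec)(m)=\Trop(f)(\Psi_\prec(m))\qquad\text{for all nonzero }f\in\mathcal O_{\mathcal A}.
\]
\end{proposition}

\begin{proof}
Let $\partial_\lambda$ be the derivation $z^\eta\mapsto\eta_\lambda z^\eta$ of $R$. We claim that
\begin{equation}\label{e:jacobian}
\det(\partial_\lambda Z_\mu)_{\lambda,\mu\in\mathcal P_G}=\prod_\mu Z_\mu .
\end{equation}
For a single wall-crossing as in (S1), the logarithmic Jacobian matrix has entries $\delta_{\lambda\mu}\pm\varphi\,b(d)_\lambda d_\mu$, where $\varphi=tg'(t)/g(t)$ with $t=z^{b(d)}$. Its determinant is $1\pm\varphi\pair{b(d)}d=1$. The chain rule gives \eqref{e:jacobian} to every finite order, which proves the claim.

Give $z^\eta$ the weight $\pair\eta m$. The weights form a discrete set because $m$ is rational. On the subring of $R$ where weights are bounded below, taking the part of least weight is multiplicative, since $R$ is a domain. This subring contains every $f_\prec$ by Lemma~\ref{l:finite}, and the $\partial_\lambda$ preserve weights. Put $u=\Psi_\prec(m)$. The part of \eqref{e:jacobian} of weight $\sum u_\mu$ is
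\[
\det(\partial_\lambda\bar Z_\mu)=\prod_\mu\bar Z_\mu\ne0 .
\]
Suppose $F(\bar Z)=0$ for a nonzero polynomial $F$ of least degree. Applying the $\partial_\lambda$ shows that all partial derivatives of $F$ vanish at $\bar Z$, which is impossible. So the $\bar Z_\mu$ are algebraically independent.

Now let $F$ be any nonzero polynomial, and let $F_u$ be the sum of its terms on which $\pair\cdot u$ is minimal. Then $F_u(\bar Z)\ne0$, so this is the part of $F(Z)$ of least weight. Hence $\Trop(F(Z))(m)=\Trop(F)(u)$. Finally, given $f$, choose a monomial $z^v$ with nonnegative exponents such that $F=z^vf$ is a polynomial. The result follows by comparing least weights in $Z^vf_\prec=F(Z)$.
\end{proof}

The following theorem contains Theorem~\ref{t:main}.

\begin{theorem}\label{t:general}
Assume \textup{(H1)--(H3)}, and let $\prec$ be any order. Then
\begin{equation}\label{e:inverse}
\Psi_\prec(\val_\prec(\vartheta_u))=u\qquad\text{for all }u\in M.
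\end{equation}
For every $D=\sum r_iD_i$ we have $\val_\prec(L_D)=\Gamma_\prec(D)\cap C_\prec\cap M$. If $D$ is big, then $\Delta_\prec(D)=\Gamma_\prec(D)\cap\overline{C_\prec}$.
\end{theorem}

\begin{proof}
The $W_i$ are theta functions, so Lemmas~\ref{l:leading} and \ref{l:inclusion} give $\val_\prec(L_D)\subseteq\Gamma_\prec(D)\cap C_\prec$. Conversely, let $m\in\Gamma_\prec(D)\cap C_\prec\cap M$ and put $u=\Psi_\prec(m)\in M$. By Proposition~\ref{p:monomial},
\[
\Trop(W_i)(u)=\Trop(W_{i,\prec})(m)\ge-r_i ,
\]
so $\vartheta_u\in L_D$. By the same proposition, for $\xi$ near $\prec$ we have
\[
\Trop(\theta_\xi)(u)=\Trop(\theta_{\xi,\prec})(m)=\pair\xi m .
\]
Thus $\val_\prec(\vartheta_u)=m$ by Lemma~\ref{l:leading}. This proves the formula for $\val_\prec(L_D)$. It also proves \eqref{e:inverse}, since each theta function lies in some $L_D$ and is determined by its valuation.

Applying the formula to the multiples of $D$, we see that $\bigcup_j\frac1j\val_\prec(L_{jD})$ is the set of rational points of the convex set $\Gamma_\prec(D)\cap C_\prec$. If $D$ is big then $\#\val_\prec(L_{jD})=\dim L_{jD}$ grows like $j^{\dim\X}$, so this convex set has nonempty interior. Its rational points are therefore dense in it, and its closure is $\Gamma_\prec(D)\cap\overline{C_\prec}$.
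\end{proof}

\subsection{Lattice points}

\begin{lemma}\label{l:weight}
Suppose $D$ is big and $\prec$ refines $w$. Then $h(w,\Psi_\prec(m))=\pair wm$ for all $m\in\Delta_\prec(D)$.
\end{lemma}

\begin{proof}
If $m=\val_\prec(\vartheta_u)$ then $m$ minimises $w$ among the exponents of $\vartheta_u$, so the identity follows from \eqref{e:inverse}. By homogeneity it holds at all rational interior points of $\Delta_\prec(D)$. The coordinates of $\Psi_\prec$ are finite, concave and upper semicontinuous on $\Delta_\prec(D)$. They are therefore continuous on its interior and on every closed segment in it. Now use the continuity of $h$.
\end{proof}

\begin{corollary}\label{c:lattice}
Suppose $D$ is big and $\prec$ refines a weight $w$ with rationally independent coordinates. Then $\val_\prec(L_D)=\Delta_\prec(D)\cap M$. In particular $j\Delta_\prec(D)$ has exactly $\dim L_{jD}$ lattice points for all $j\ge1$.
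\end{corollary}

\begin{proof}
Let $m\in\Delta_\prec(D)\cap M$ and $u=\Psi_\prec(m)$. Then $\vartheta_u\in L_D$ by Proposition~\ref{p:monomial}. By Lemma~\ref{l:weight}, $\pair w{\val_\prec(\vartheta_u)}=h(w,u)=\pair wm$. Since $w$ is injective on $M$, we get $\val_\prec(\vartheta_u)=m$.
\end{proof}

\section{When the superpotential suffices}

We give a sufficient condition and an obstruction for the equality $\Delta_\prec=\Gamma_\prec$, both under (H1)--(H3), and then apply them to the Grassmannian.

\subsection{Dense cluster complexes}
For $u\in M_\R$ and a seed $G'$, let $u'\in M'_\R$ be the image of $u$ under tropicalised $\mathcal A$-cluster mutation \cite[\S11]{RW}. Let $\mathcal F\subseteq M_\R$ be the open set of those $u$ for which some seed $G'$ satisfies $\pair{b'_\lambda}{u'}>0$ for all mutable $\lambda$. The numbers $\pair{b_\lambda}u$ mutate as tropical $\mathcal X$-coordinates. So $\mathcal F$ is the preimage, under the surjection $u\mapsto(\pair{b_\lambda}u)_\lambda$, of the open chambers of the $\mathbf g$-vector fan of the opposite mutable quiver, see \cite[\S2]{GHKK}.

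\begin{proposition}\label{p:dense}
If $\mathcal F$ is dense in $M_\R$, then $\Delta_\prec(D)=\Gamma_\prec(D)$ for every order and every big $D$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_\prec(D)$. By Theorem~\ref{t:general} it is enough to show that $\Gamma\cap C_\prec$ is dense in $\Gamma$.

Let $m\in\Gamma$ be rational with $u=\Psi_\prec(m)\in\mathcal F$. We claim that $m\in C_\prec$. By Proposition~\ref{p:monomial}, a change of seed as in Remark~\ref{r:seed} replaces $u$ by $u'$. So we may assume that $\pair{b_\lambda}u>0$ for all mutable $\lambda$. For every $v\in M^\vee$, (S2) and Proposition~\ref{p:monomial} then give
\[
\pair vu=\Trop(\theta_v)(u)=\Trop(\theta_{v,\prec})(m)\le\pair vm .
\]
As $v$ is arbitrary, $u=m$ and equality holds throughout. This proves the claim.

It remains to see that such points $m$ are dense in $\Gamma$. Take a closed ball of radius $2\epsilon$ in the interior of $\Gamma$. The concave functions $\Trop(Z_\mu)$ are bounded on it, say by $c$ in absolute value. On the concentric ball of radius $\epsilon$, each exponent $\eta$ of $Z_\mu$ therefore satisfies $\pair\eta m\ge\epsilon\|\eta\|-c$. So only finitely many exponents can attain the minimum there. Consequently $\Gamma$ has a dense open subset on which each $\bar Z_\mu$ is a single term, with locally constant exponent $\eta_\mu$. The $\eta_\mu$ are linearly independent, by Proposition~\ref{p:monomial} applied at a rational point. On this subset $\Psi_\prec$ is thus locally a linear isomorphism. Hence $\Psi_\prec^{-1}(\mathcal F)$ contains a dense open subset of $\Gamma$.
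\end{proof}

\subsection{An obstruction}
Using (H1), choose a linear map $w\mapsto m_w$ from $M_\R^\vee$ to $M_\R$ such that $\pair{b(d)}{m_w}=-\pair wd$ for all $d\in M^+$. Define a continuous function by
\[
E(w)=\pair w{m_w}-h(w,m_w).
\]
For a lattice point $v$ this is
\begin{equation}\label{e:E}
E(v)=\max\{\pair vd\mid z^{v+b(d)}\text{ occurs in }\theta_v\},
\end{equation}
a tropical $F$-polynomial evaluated at its own $\mathbf g$-vector. Invariants of this kind were studied by Fei \cite{Fei1} and Cao \cite{Cao}.

\begin{proposition}\label{p:obstruction}
Let $D=\sum r_iD_i$ be big with all $r_i>0$. If $\prec$ refines a weight $w$ with $E(w)>0$, then $\Delta_\prec(D)\ne\Gamma_\prec(D)$.
\end{proposition}

\begin{proof}
If $d\in M^+$ and $d\prec0$, then $\pair wd\le0$, so $\pair{b(d)}{m_w}\ge0$. By \eqref{e:negative} we get $\Trop((z^v)_\prec)(m_w)=\pair v{m_w}$ for all $v$. As the $W_i$ are Laurent polynomials, each $\Trop(W_{i,\prec})(m_w)$ is finite. Hence $m=\epsilon m_w$ lies in $\Gamma_\prec(D)$ for small $\epsilon>0$, and $\Psi_\prec(m)=m$. But $\pair wm-h(w,m)=\epsilon E(w)>0$, so $m\notin\Delta_\prec(D)$ by Lemma~\ref{l:weight}.
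\end{proof}

\begin{lemma}\label{l:arrows}
If two mutable vertices of $G$ are joined by $a\ge3$ arrows, then $E>0$ on a nonempty open set.
\end{lemma}

\begin{proof}
Each $\theta_v$ is a positive Laurent polynomial in the cluster obtained by mutating at $\lambda$. So for $j>0$, its part of degree $-j$ in $z_\lambda$ is $(1+z^{b_\lambda})^j$ times a Laurent polynomial with nonnegative coefficients. It follows that if $z^\eta$ occurs in $\theta_v$ with $\eta_\lambda=-j$, and no $z^{\eta-ib_\lambda}$ with $i>0$ occurs, then $z^{\eta+jb_\lambda}$ occurs.

Label the two vertices $1$ and $2$ so that $\pair{b_2}{e_1}=-a$, and take $v=e_1^*-e_2^*$. All exponents of $\theta_v$ lie in $v+b(M^+)$. Applying the observation with $\lambda=2$ shows that $z^{v+b_2}$ occurs. This monomial has degree $1-a$ in $z_1$, so $z^{v+b_2+(a-1)b_1}$ occurs as well. By \eqref{e:E} we have $E(v)\ge a-2>0$, and $E$ is continuous.
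\end{proof}

\subsection{Applications to the Grassmannian}\label{s:Gr}
From now on $\X=Gr_{n-k}(\C^n)$. Its mutable quiver has finite type if $\kappa\le3$ \cite{Scott}. If $\kappa=4$ it has type $E_7^{(1,1)}$ or $E_8^{(1,1)}$, and if $\kappa\ge5$ its mutation class is infinite \cite[\S12]{FST}. These mutation classes are closed under reversing all arrows.

The ratios of frozen Pl\"ucker coordinates of $\X$ are monomials $x^c$ with $\pair{b_\lambda}c=0$ for all mutable $\lambda$, and $\Trop(W_i)(c)$ is the order of $x^c$ along $D_i$ \cite[\S15.2, Lemma 19.3]{RW}. By (S2), $\Trop(W_{i,\prec})(m+c)=\Trop(W_{i,\prec})(m)+\Trop(W_i)(c)$. So adding the divisor of $x^c$ to $D$ translates both $\Delta_\prec(D)$ and $\Gamma_\prec(D)$ by $-c$. Any two ample boundary divisors are related by such moves and by scaling. Together with Remark~\ref{r:seed}, this shows that we may choose both $G$ and $D$ freely when proving Theorem~\ref{t:sharp}.

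\begin{proof}[Proof of Theorem~\ref{t:sharp}(1)]
If $\kappa\le4$, the $\mathbf g$-vector fan is dense by a theorem of Plamondon and Yurikusa \cite[Corollary 1.2]{PY}, so Proposition~\ref{p:dense} applies. If $\kappa\ge5$, the mutation class is infinite, so some seed has at least three arrows between two mutable vertices. Apply Lemma~\ref{l:arrows} and Proposition~\ref{p:obstruction} to this seed and $D=\Dac$.
\end{proof}

\begin{remark}
For an individual order, Proposition~\ref{p:obstruction} gives only a necessary condition for equality. We do not know whether $E(w)=0$ is sufficient when $w$ has rationally independent coordinates.
\end{remark}

\section{Newton-Okounkov bodies which are not polytopes}

In this section we prove Theorem~\ref{t:sharp}(2). If $\kappa\le3$, then finitely many cluster chambers cover $M^\vee_\R$, so one of them contains a neighbourhood of $\prec$. After a change of seed we are in the situation of Remark~\ref{r:positive}, and $\Delta_\prec(D)$ is one of the polytopes of \cite{RW}. For the rest of the section we assume $\kappa\ge4$, and construct an order for which $\Delta_\prec(D)$ is not a polytope.

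\subsection{The rectangles seed}
Let $G$ be the rectangles seed \cite[\S4]{RW}. Its mutable vertices form an $(n-k-1)\times(k-1)$ grid, with the $1\times1$ rectangle $\square$ in a corner. Since $\kappa\ge4$, the grid contains a block $J\ni\square$ of size $3\times3$, $2\times5$ or $5\times2$. The subquiver on $J$ is the mutable quiver of a Grassmannian with $\kappa=4$, so it has type $E_7^{(1,1)}$ or $E_8^{(1,1)}$.

In this seed $W_n=z_\square$. Take $D=D_1+\dots+D_{n-1}$, and for an order $\prec$ let $\mathcal C=\R_{\ge0}\Delta_\prec(D)$. Then for all $u\in M$,
\begin{equation}\label{e:test}
\val_\prec(\vartheta_u)\in\mathcal C\iff u_\square\ge0 .
\end{equation}
Indeed, if $u_\square\ge0$ then $\vartheta_u\in L_{jD}$ for large $j$. Conversely $\Trop(W_{n,\prec})$ is nonnegative on $\mathcal C$, and its value at $\val_\prec(\vartheta_u)$ is $u_\square$, by \eqref{e:inverse} and Proposition~\ref{p:monomial}.

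Complete the $b_\lambda$ to a basis of $M^\vee$, and let $a_\lambda\in M$ be the dual basis vector to $b_\lambda$. The $x^{a_\lambda}$ are the initial mutable variables of a cluster algebra with the opposite mutable quiver. Its $\hat y$-variables are the $x_\lambda$, and its theta functions are the $\vartheta_u$. Its frozen Laurent monomials are the $x^c$ with $c$ in
\[
M_0=\{c\in M\mid\pair{b_\lambda}c=0\text{ for all mutable }\lambda\}.
\]
Each of its cluster monomials, allowing any factor $x^c$ with $c\in M_0$, is a theta function \cite[Theorem 0.3]{GHKK}. It has the form $\vartheta_u=x^uF(x)$, where $F$ is its $F$-polynomial and $(\pair{b_\lambda}u)_\lambda$ is its $\mathbf g$-vector. By Section~\ref{s:Gr} we can fix $c\in M_0$ with $c_\square=\Trop(W_n)(c)=1$. Subtracting multiples of $c$, we arrange that $(a_\lambda)_\square=0$ for all $\lambda$. Finally, let
\[
\pi:M_\R\to\R^J,\qquad\pi(m)=(\pair{b_\lambda}m)_{\lambda\in J}.
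\]

\subsection{Tubular weighted projective lines}
By Barot and Geiss \cite[Theorem 1.1]{BG}, the cluster variables obtained by mutating inside $J$ correspond to the exceptional sheaves on a weighted projective line of type $(4,4,2)$ or $(6,3,2)$. Clusters correspond to tilting sheaves, which are the cluster-tilting objects of the cluster category. We call two exceptional sheaves \emph{compatible} if they belong to a common cluster. We use the following standard facts, see \cite[\S2]{BG} and \cite{GL,LM}. Here $K_0$ is the Grothendieck group, $\chi$ is the Euler form and $\tau$ is the Auslander-Reiten translation.

\begin{enumerate}
\item[(T1)] The category of sheaves is hereditary, and $\Ext^1(X,Y)$ is dual to $\Hom(Y,\tau X)$. Every indecomposable sheaf is semistable for $\slope=\deg/\rk\in\mathbb Q\cup\{\infty\}$. So nonzero maps between indecomposables weakly increase the slope. The functor $\tau$ preserves rank and degree.
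\item[(T2)] The quadratic form $\chi(y,y)$ is positive semidefinite. Its radical is spanned by $\tau$-invariant classes $\mathbf h_0,\mathbf h_\infty$ with $\rk=\chi(\cdot,\mathbf h_\infty)$ and $\deg=-\chi(\cdot,\mathbf h_0)$. With $p=4$ or $6$ respectively, each class decomposes as
\[
y=\tfrac1p(\rk y\cdot\mathbf h_0+\deg y\cdot\mathbf h_\infty)+\alpha(y),\qquad\alpha(y)\in K':=\ker(\rk,\deg)\subset K_0\otimes\R .
\]
\item[(T3)] For coprime integers $i,j$ with $j>0$, the category of semistable sheaves of slope $i/j$ is equivalent to that of finite length sheaves. Its exceptional simple objects form three $\tau$-orbits, each with total class $j\mathbf h_0+i\mathbf h_\infty$. Their classes span the hyperplane $j\deg=i\rk$ in $K_0\otimes\R$.
\item[(T4)] Every fractional linear transformation of slopes in $PSL_2(\Z)$ is induced by an autoequivalence of the derived category, hence of the cluster category.
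\end{enumerate}

For exceptional $X$, the vector $\alpha(X)\in\frac1pK_0$ has norm $1$ for a positive definite form on $K'$. So \emph{only finitely many vectors $\alpha(X)$ occur}.

Let $T=\bigoplus_{\lambda\in J}T_\lambda$ be the tilting sheaf of the initial cluster. By (T4) we may assume that all $T_\lambda$ have finite slope. Let $s_0$ be the largest of these slopes, and identify the target $\R^J$ of $\pi$ with $K_0\otimes\R$ using the basis $[T_\lambda]$. Let $X$ be exceptional of slope greater than $s_0$. By (T1), $\Ext^1(T,X)=\Ext^1(T,\tau X)=0$. So the index of $X$ is $[X]$, and the module of extensions from $T$ to $X$ in the cluster category is the $\End(T)$-module $H_X=\Hom(T,\tau X)$. By the categorical formulas for $\mathbf g$-vectors and $F$-polynomials \cite[\S6]{FK}, the cluster variable of $X$ is
\begin{equation}\label{e:CC}
\vartheta_X=x^{u(X)}\sum_{d}\chi_{\mathrm{top}}(Gr_d(H_X))\,x^d,\qquad\pi(u(X))=[X].
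\end{equation}
Here $Gr_d$ is the variety of submodules with dimension vector $d\in\Z_{\ge0}^J\subset M$. Multiplying by a power of $x^c$, we normalise $\vartheta_X$ so that $u(X)_\square=0$.

\subsection{The choice of order}

\begin{lemma}\label{l:s}
There is an irrational $s>s_0$ such that every open interval around $s$ contains the slopes of two compatible exceptional sheaves $X,Y$ with $\slope X<s<\slope Y$.
\end{lemma}

\begin{proof}
The classes $[T_\lambda]$ span $K_0$, so two of the $T_\lambda$ have different slopes. Given an open interval, a high power of a parabolic element of $PSL_2(\Z)$ fixing a rational point of it moves both slopes into the interval. By (T4), every open interval therefore contains the slopes of a compatible pair with $\slope X<\slope Y$. Start with an interval above $s_0$ and iterate. At step $l$ choose a closed interval strictly between the previous two slopes, of positive length less than $1/l$, which misses the $l$-th rational number in some enumeration. Let $s$ be the common point of these intervals.
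\end{proof}

Fix such an $s$, and define the linear form $w=s\rk-\deg$ on $K_0\otimes\R$. The derived equivalence given by $T$ identifies dimension vectors of $\End(T)$-modules with classes in $K_0$. So $w$ also defines a linear form on $\Z^J\subset M$, which we extend by zero on the other $e_\mu$. Let $\prec$ be any order refining this weight.

\begin{lemma}\label{l:values}
Let $X$ be exceptional of slope greater than $s_0$. Then
\[
\val_\prec(\vartheta_X)=\begin{cases}u(X)&\text{if }\slope X<s,\\ u(X)+\underline{\dim}\,H_X&\text{if }\slope X>s.\end{cases}
\]
\end{lemma}

\begin{proof}
In the derived category, an indecomposable $\End(T)$-module is either a sheaf, or $Y[1]$ for a sheaf $Y$ with $\Ext^1(T,Y)\ne0$. In the second case $\slope Y\le s_0$ by (T1), so $w(Y[1])<0$. The module $H_X$ corresponds to $\tau X$.

An indecomposable summand of a submodule of $H_X$ has a nonzero map to $\tau X$, so it is a sheaf of slope at most $\slope X$. If $\slope X<s$, then $w$ is therefore positive on all nonzero submodules. An indecomposable summand of a quotient of $H_X$ is either a sheaf of slope at least $\slope X$, or of the form $Y[1]$. If $\slope X>s$, then $w$ is therefore negative on all nonzero quotients. So the unique term of \eqref{e:CC} minimising $w$ comes from the zero submodule in the first case, and from $H_X$ in the second.
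\end{proof}

\subsection{The proof that $\Delta_\prec(D)$ is not a polytope}
Suppose that it is a polytope. Then $\mathcal C$ is a polyhedral cone, and so is
\[
\mathcal K=\pi(\{m\in\mathcal C\mid m_\square=0\})\subseteq K_0\otimes\R .
\]
By \eqref{e:test} and Lemma~\ref{l:values}, $\mathcal K$ contains $[X]$ for every exceptional $X$ with $s_0<\slope X<s$. Put $\delta=\frac1p(\mathbf h_0+s\mathbf h_\infty)$, so that
\begin{equation}\label{e:decomp}
[X]=\rk X\cdot\delta-\tfrac1pw(X)\,\mathbf h_\infty+\alpha(X).
\end{equation}
As the slope of an exceptional sheaf $X$ tends to the irrational number $s$, its rank tends to infinity while $\alpha(X)$ stays bounded. Hence $[X]/\rk X\to\delta$, and in particular $\delta\in\mathcal K$.

\medskip
\noindent{\bf Claim.} {\it If $X$ is exceptional, with slope less than $s$ and sufficiently close to $s$, then $[X]$ lies in the interior of $\mathcal K$.}
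\medskip

Since $\mathcal K$ is polyhedral and contains $\delta$, the cone $\mathcal K+\R\delta$ is closed and agrees with $\mathcal K$ near $\delta$. Let $i/j$ run through the continued fraction convergents of $s$ in $(s_0,s)$, so that $js-i\to0$. By (T3), the exceptional simple objects $X$ of slope $i/j$ satisfy $0<w(X)\le p(js-i)$. Their vectors $\alpha(X)$ span $K'$ and sum to zero, so they span $K'$ positively. After passing to a subsequence, this set of vectors does not depend on $i/j$. Taking limits in \eqref{e:decomp}, we find that $\mathcal K+\R\delta$ contains these vectors, and hence contains $K'$. Using \eqref{e:decomp} once more, it contains $-\mathbf h_\infty$. So it contains the whole half-space $w\ge0$. The claim follows, since for $X$ as in the claim $[X]/\rk X$ is close to $\delta$ and $w(X)>0$.

\medskip
By Lemma~\ref{l:s} we can choose compatible $X,Y$ with $s_0<\slope X<s<\slope Y$, and with both slopes as close to $s$ as we like. We may then assume that $[X]$ is interior to $\mathcal K$. Since $\chi(T_\square,\delta)=\frac1pw(T_\square)>0$ and $[\tau Y]/\rk Y$ is close to $\delta$, we may also assume that
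\[
\ell:=(\underline{\dim}\,H_Y)_\square=\chi(T_\square,\tau Y)>0 .
\]
Consider the cluster monomial $f=\vartheta_X^{\,l}\,\vartheta_Y\,x^{-\ell c}$, and let $m=\val_\prec(f)$. By Lemma~\ref{l:values} we have $m_\square=0$, and $\pi(m)-l[X]$ does not depend on $l$. So $\pi(m)\in\mathcal K$ for large $l$. This means that
\[
m+\sum_{\lambda\notin J}t_\lambda a_\lambda+m'\in\mathcal C
\]
for some real $t_\lambda$ and some $m'\in M_0\otimes\R$ with $m'_\square=0$, where the sum is over mutable vertices. By \eqref{e:test}, the cone $\mathcal C$ contains each $a_\lambda$. It also contains every element of $M_0$ with vanishing $\square$-coordinate, and hence $-m'$. Therefore $m+t\sum_{\lambda\notin J}a_\lambda\in\mathcal C$ for a large integer $t$.

This point is the valuation of $f\prod_{\lambda\notin J}x^{ta_\lambda}$. Mutations inside $J$ do not change the variables $x^{a_\lambda}$ with $\lambda\notin J$, so the product is again a cluster monomial. It is thus a theta function $\vartheta_u$, and our normalisations give $u_\square=-\ell<0$. This contradicts \eqref{e:test}, and completes the proof of Theorem~\ref{t:sharp}. \qed

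\end{document}
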